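# Local data of elliptic curves over all p-adic fields, and curves with torsion and Tamagawa number one

Claude

*Autonomous unpublished manuscript*

## 1. Known results and what is new

The *local data* of an elliptic curve are its Kodaira type, conductor exponent $\mathfrak f$ and Tamagawa number $c$. Tate's algorithm [T] computes them for any one curve. The problem is to give formulas.

Barrios and Roy [BR] did this for curves over $\mathbb Q$ with nontrivial torsion. They then listed the curves with a point of order 2 or 3 and global Tamagawa number $c(E)=1$. Points of order at least 4 had been treated by Lorenzini [L2]. The other results I know are the following.

- Kraus [Kr] and Papadopoulos [P] give minimality criteria and tables in terms of $c_4,c_6,\Delta$. In residue characteristics 2 and 3 these need case-by-case auxiliary congruences or steps of Tate's algorithm.
- T. and V. Dokchitser [DD1] characterise the Kodaira types by the existence of certain models.
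- Quadratic twists of multiplicative and good ordinary curves are understood [L1, DD2]. Wang [W] treats the Kodaira types of quadratic twists of good supersingular curves.
- Kozuma [Ko] studies curves with a 3-torsion point. Melistas [M] restricts the additive types compatible with torsion.
- Barrios, Roy, Sahajpal, Tallana, Tobin and Wiersema [B+] determine local data under quadratic twist. In residue characteristic 2 they treat only $\mathbb Q_2$.
- Griffin, Ono and Tsai [GOT] find the density of $c(E)=1$ among all curves over $\mathbb Q$. Curves with torsion have density zero there.

This paper goes further in three ways.

1. **Both hypotheses of [BR], the base field and the torsion point, are removed.** We give formulas for the local data of every elliptic curve over every finite extension of $\mathbb Q_p$. They need no minimal model, and their shape is independent of the ramification. The main new case is $p=2$.
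2. **The classification of curves with a point of order 2 or 3 and $c(E)=1$ is extended to every number field.** They lie in finitely many one-parameter families, and there are always infinitely many.
3. **Over $\mathbb Q$, the infinitude proved in [BR] and [L2] is sharpened to asymptotic formulas** with explicit constants.

The case $p\ge5$ of Theorem 1 is classical, and Proposition 2 is essentially known. Both are included for completeness. The quantity $\min v(a_i)/i$ comes from [DD1], and congruences for the 3-division polynomial already appear in [P]. Attributions are from memory, as I could not search the literature.

## 2. The local theorem

Let $K/\mathbb Q_p$ be finite, with normalised valuation $v$, uniformiser $\pi$, residue field $k$, and $e=v(p)$. Write $(\ ,\ )$ for the quadratic Hilbert symbol, and $x\sim y$ if $x/y$ is a square. The classical *quadratic defect* is
$$\operatorname{def}(x)=\max_{s\in K}v(x-s^2)\in\mathbb Z\cup\{\infty\}.$$

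Let $E:y^2=f(x)$, where $f\in K[x]$ is any separable monic cubic. Let $c_4,c_6,\Delta,j$ be the invariants of this equation. Put
$$A=f''/2,\qquad \psi=4Af-f'^2 .$$
Thus $\psi$ is the 3-division polynomial.

Suppose $v(j)\ge0$. Put $(g,N)=(\psi,4)$ if $p=2$, and $(g,N)=(f,3)$ if $p$ is odd. Call $r\in K$ a **centre** if
$$v(g(r))\ge N\,v(\Delta)/6\qquad\text{or}\qquad N\nmid v(g(r)).$$
Lemma 3 shows how to find one.

**Theorem 1.** Suppose $v(j)\ge0$, with $v(j)>0$ if $p=2$. Let $r$ be any centre. For odd $p$ put
$$m=m'=\min\{v(\Delta),\,2v(f(r))\}.$$
For $p=2$ put $M=v(\psi(r))$, $S=\operatorname{def}(A(r))$, $T=\operatorname{def}(f(r))$, and
$$m=\min\{v(\Delta),\tfrac32M,\,6S,\,2T\},\qquad m'=\min\{v(\Delta),\tfrac32M,\,M+2S,\,2T\}.$$
Then the minimal discriminant has valuation $v(\Delta)-12\lfloor m/12\rfloor$. We have $\mathfrak f=0$ if $12\mid m$, and otherwise
$$\mathfrak f=2+v(\Delta)-m'.$$
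The following table is exhaustive.

| $m \bmod 12$ | type | $c$ |
|---|---|---|
| 0 | $\mathrm I_0$ | 1 |
| 2, 10 | $\mathrm{II},\ \mathrm{II}^*$ | 1 |
| 3, 9 | $\mathrm{III},\ \mathrm{III}^*$ | 2 |
| 4, 8 | $\mathrm{IV},\ \mathrm{IV}^*$ | 3 if $f(r)$ is a square, otherwise 1 |
| 6 | $\mathrm I_n^*$ with $n=m'-m$ | see (a)–(c) |

(a) If $p$ is odd, $c-1$ is the number of roots of $f$ in $K$.

(b) If $p=2$ and $n=0$, let $s,t$ attain the defects $S,T$. Then $c-1$ is the number of roots in $k$ of
$$X^3+\pi^{-m/6}(A(r)-s^2)X^2+\pi^{-m/2}(f(r)-t^2).$$

(c) If $p=2$ and $n>0$, choose $(X,Y)\in K^2$ maximising
$$v\big(f(r)+f'(r)X+A(r)X^2-Y^2\big),$$
and put $r'=r+X$. Then $c=3+\big(A(r'),-\psi(r')\big)$.

The choice in (c) amounts to a best approximation of $\psi(r)/(4A(r))$ by a norm from $K(\sqrt{A(r)})$.

The remaining $j$-invariants are covered by the next statement.

**Proposition 2.** Suppose $v(j)<0$, or $p=2$ and $v(j)=0$. Put $\nu=-v(j)$, and let $\beta$ be the valuation of the discriminant of $K(\sqrt{-c_6})/K$.

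- If $\beta=0$, the type is $\mathrm I_\nu$. For $\nu>0$ it is split exactly when $-c_6$ is a square.
- If $\beta>0$, the type is $\mathrm I^*_{4\beta-4+\nu}$, with $\mathfrak f=2\beta$ and $c=3+(-c_6,\Delta)$.

Recall that $\mathrm I_\nu$ with $\nu>0$ has $\mathfrak f=1$. It has $c=\nu$ if split and $c=\gcd(2,\nu)$ otherwise.

**Example with arbitrary ramification.** Let $p=2$ and $f=x^3+(\varepsilon-2)x^2+x$, where $i=v(\varepsilon)$ is odd and $0<i<6e$. Then $r=1$ is a centre, with $M=2e+i$, $S\ge i$ and $T=i$. Hence $m=m'=2i$. The type is $\mathrm{II},\mathrm I_0^*,\mathrm{II}^*$ for $i\equiv1,3,5 \pmod 6$ respectively, and $\mathfrak f=2+4e+\min(i,2e)-i$.

**Example of (c).** For $f=x^3+2x^2-31x$ over $\mathbb Q_2$, take $r=-1$. Then $(v(\Delta),M,S,T)=(11,7,1,5)$, giving type $\mathrm I_3^*$ and $\mathfrak f=4$. With $(X,Y)=(-4,12)$ we get $c=3+(-13,2^7\cdot37)=2$. This agrees with [BR].

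## 3. Three lemmas

We use Tate's algorithm as in [S, IV.9.4]. We also use the Ogg–Saito formula [S, IV.11.1]: $v(\Delta_{\min})=\mathfrak f+\kappa-1$, where $\kappa$ is the number of geometric components of the special fibre.

A *model* will mean an equation $W(r,s,t)$ obtained from $y^2=f(x)$ by $x\mapsto x+r$, $y\mapsto y+sx+t$, with $r,s,t\in K$. It has
$$a_1=2s,\quad a_2=A(r)-s^2,\quad a_3=2t,\quad a_4=f'(r)-2st,\quad a_6=f(r)-t^2,$$
and $b_2=4A(r)$, $b_6=4f(r)$, $b_8=\psi(r)$. We need the standard identities
$$\psi(r+x)=3x^4+b_2x^3+3b_4x^2+3b_6x+b_8,\tag{1}$$
$$b_8=a_1^2a_6+4a_2a_6-a_1a_3a_4+a_2a_3^2-a_4^2,\qquad 4b_8=b_2b_6-b_4^2,\tag{2}$$
$$c_4=b_2^2-24b_4,\qquad \Delta=-b_2^2b_8-8b_4^3-27b_6^2+9b_2b_4b_6.\tag{3}$$

**Lemma 3.** If $v(j)\ge0$, centres exist. Every centre $r$ satisfies
$$v(g(r))\ge\min\{v(g(x)),\,Nv(\Delta)/6\}\quad\text{for all }x\in K.$$

*Proof.* Put $\theta=v(\Delta)/6$. The roots of $g$ are $x$-coordinates of torsion points of order prime to $p$. Such points are integral on an equation with good reduction over an extension field. Hence any two roots satisfy $v(\xi-\xi')\ge\theta$. For $p\ge5$, the mean of the roots is therefore a centre.

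Suppose $v(g(r))<N\theta$. Since $g$ has unit leading coefficient, all $v(r-\xi)$ equal $\lambda=v(g(r))/N<\theta$.

If $\lambda\notin\mathbb Z$, then $v(x-\xi)\le\lambda$ for all $x\in K$ and all roots $\xi$. This proves the inequality.

If $\lambda\in\mathbb Z$ and $p\le3$, then $\pi^{-N\lambda}g(r+\pi^\lambda X)$ reduces to a polynomial of the form $(X-\alpha)^N=X^N-\alpha^N$. This has a root in the perfect field $k$. Replacing $r$ by $r+\pi^\lambda X$, for a lift $X$ of that root, increases $v(g(r))$. Repeating gives a centre. ∎

The *depth* of a model is $\min_i v(a_i)/i$. It lies in $\frac1{12}\mathbb Z$ and is at most $v(\Delta)/12$. So there is a maximal depth $\mu$. Call a model *optimal* if it attains $\mu$. Rescaling $(x,y)$ by $(\pi^{2i},\pi^{3i})$ shifts $\mu$ by an integer, so we can arrange $0\le\mu<1$.

**Lemma 4.** If $0\le\mu<1$, an optimal model is minimal. According as $12\mu=0,2,3,4,6,8,9,10$, the type is
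$$\mathrm I_n,\ \mathrm{II},\ \mathrm{III},\ \mathrm{IV},\ \mathrm I_n^*,\ \mathrm{IV}^*,\ \mathrm{III}^*,\ \mathrm{II}^*.$$
For $\mathrm{IV}$ and $\mathrm{IV}^*$, we have $c=3$ exactly when $b_6$ of the optimal model is a square. In the additive cases $\mathfrak f=2+v(\Delta)-12\mu-n$, where $n=0$ unless the type is $\mathrm I_n^*$.

*Proof.* The listed values are the only possible depths in $[0,1)$. Apply Tate's algorithm to an optimal model.

If $\mu=0$, the reduction is not cuspidal. Otherwise a substitution would make it $y^2=x^3$ and increase the depth.

If $\mu=\frac16,\frac14,\frac34,\frac56$, then respectively $v(a_6)=1$, $v(a_4)=1$, $v(a_4)=3$, $v(a_6)=5$. Since $v(a_i)\ge i\mu$ for all $i$, the algorithm stops at $\mathrm{II},\mathrm{III},\mathrm{III}^*,\mathrm{II}^*$.

If $\mu=i/3$ with $i=1,2$, the reduction of $Y^2+\pi^{-i}a_3Y-\pi^{-2i}a_6$ is separable. Otherwise translating its double root to 0 would increase the depth. So the type is $\mathrm{IV}$ or $\mathrm{IV}^*$, and $c=3$ exactly when this reduction splits. By Hensel's lemma, that means $b_6$ is a square.

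If $\mu=\frac12$, the reduction of
$$X^3+\pi^{-1}a_2X^2+\pi^{-2}a_4X+\pi^{-3}a_6\tag{4}$$
has no triple root, for the same reason. So the type is $\mathrm I_n^*$.

The algorithm never rescales, so the model is minimal. The formula for $\mathfrak f$ is Ogg–Saito. ∎

If (4) has separable reduction, then $n=0$ and $c-1$ is its number of roots in $k$. Otherwise $n\ge1$, and the algorithm produces a model with
$$v(a_1)\ge1,\quad v(a_2)=1,\quad v(a_3)\ge\tfrac{n+3}2,\quad v(a_4)\ge\tfrac{n+4}2,\quad v(a_6)\ge n+3,$$
for which the following polynomial is separable modulo $\pi$:
$$Q=\begin{cases}Y^2+\pi^{-(n+3)/2}a_3Y-\pi^{-n-3}a_6&n\text{ odd},\\ \pi^{-1}a_2X^2+\pi^{-(n+4)/2}a_4X+\pi^{-n-3}a_6&n\text{ even}.\end{cases}$$
Call these conditions $(\mathrm T_n)$. Then $c=4$ if $Q$ has a root in $k$, and $c=2$ otherwise. For $p=2$, separability means that the middle coefficient of $Q$ is a unit.

**Lemma 5.** Let $p=2$ and $n\ge1$, and let the $a_i$ satisfy $(\mathrm T_n)$. Put $\rho=(n+4)/4$ and
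$$C(x,y)=a_2x^2-a_1xy-y^2+a_4x-a_3y+a_6,\qquad \lambda=\min\{2v(x)+1,\,2v(y)\}.$$

(i) We have $2\le v(b_2)\le2e+1$, $v(b_4)>2\rho$, $v(b_6)\ge n+3>3\rho$, and $v(b_8)=4\rho$.

(ii) For $x,y\in K$, the quadratic part of $C$ has valuation $\lambda$. The linear part has valuation at least $(\lambda+n+3)/2$. In particular, $v(C(x,y))=\lambda$ if $\lambda<n+3$.

(iii) $Q$ has a root in $k$ if and only if $(b_2,-b_8)=1$.

*Proof.* (i) The two terms of $b_2=a_1^2+4a_2$ cannot cancel, by parity of valuations. In the first formula of (2), exactly one of $a_2a_3^2$ and $a_4^2$ has valuation $n+4$, and all other terms have larger valuation. The remaining bounds are immediate.

(ii) The terms $a_2x^2$ and $y^2$ cannot cancel, again by parity, and $v(a_1xy)\ge\lambda+\frac12$. The bound on the linear part follows from $(\mathrm T_n)$.

(iii) By (ii), a zero of $C$ in $K^2$ has $\lambda\ge n+3$. Dividing $C=0$ by $\pi^{n+3}$ and reducing gives a root of $Q$. Conversely, a root of $Q$ lifts by Hensel's lemma to a zero of $C$, with $x=0$ for odd $n$ and $y=0$ for even $n$.

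By (ii), the conic $C=0$ has no $K$-point at infinity. Its equation is
$$(2y+a_1x+a_3)^2=b_2(x+b_4/b_2)^2+4b_8/b_2.$$
So it has a $K$-point exactly when $(b_2,b_8/b_2)=(b_2,-b_8)$ equals 1. ∎

## 4. Proofs of the local results

### Proof of Theorem 1

Rescaling preserves centres and shifts $v(\Delta),m,m',12\mu$ by the same multiple of 12. It does not affect the formulas for $c$. So assume $0\le\mu<1$.

**Step 1: $12\mu\le m$.** Let $W(r_0,s_0,t_0)$ be optimal. Then $v(\Delta)\ge12\mu$ and $v(b_i)\ge i\mu$.

For odd $p$, Lemma 3 with $x=r_0$ gives $v(f(r))\ge6\mu$, as required.

For $p=2$, it gives $M\ge8\mu$. If $v(r-r_0)<2\mu$, then (1) at $r_0$ would give $M=4v(r-r_0)<8\mu$. Hence $v(r-r_0)\ge2\mu$. Translating $x$ by $r-r_0$ therefore gives an optimal model $W(r,s_1,t_1)$. Its coefficients $a_2,a_6$ show that $S\ge2\mu$ and $T\ge6\mu$.

**Step 2: $12\mu=m$.** For odd $p$, let $W=W(r,0,0)$. For $p=2$, let $W=W(r,s,t)$, where $s,t$ attain the defects.

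Suppose that $W$ has depth $w<m/12$. Choose $u$ of valuation $w$ in an extension field, and let $\bar a_i$ be the residue of $a_i/u^i$. The $\bar a_i$ are not all zero. The reduced equation has $\bar a_6=\bar\Delta=0$. It also has $\bar c_4=0$, because $3v(c_4)\ge v(\Delta)$.

For odd $p$, this says $\bar a_2^2=3\bar a_4$ and $\bar a_4^2(\bar a_2^2-4\bar a_4)=0$. Hence $\bar a_2=\bar a_4=0$, a contradiction.

For $p=2$, we also have $\bar a_2=\bar b_8=0$. Then, successively,
$$0=\bar c_4=\bar a_1^4,\qquad 0=\bar\Delta=\bar a_3^4,\qquad 0=\bar b_8=\bar a_4^2,$$
again a contradiction.

So $W$ is optimal and $m=12\mu$.

**Step 3: all types except $\mathrm I_n^*$ with $n>0$.** For $p=2$, the number $M+2S$ is a weighted mean of $\frac32M$ and $6S$. So $m'\ge m$, and $m'>m$ forces $m=6S<v(\Delta)$. If $m=0$, then $E$ is semistable with integral $j$, so $v(\Delta)=0$. Hence $m'=m$ unless $m=6$. Lemma 4 now proves the theorem for $m\ne6$ and all $p$.

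Let $m=6$ and let $p$ be odd. A double root of the reduction of (4) would give $v(c_4)=2$ and $v(\Delta)>6$, contrary to $v(j)\ge0$. So $n=0$, and Hensel's lemma gives (a).

Let $m=6$ and $p=2$. The valuations of $b_2,b_4,b_6,b_8$ on $W$ are at least $2,3,4,4$. So $v(\Delta)\ge8$ by (3). The definition of a centre excludes $M=4$. Thus $M>4$, and (2) gives $v(a_4)\ge3$.

Hence (4) reduces to the cubic in (b). This is separable exactly when $T=3$. In that case $m'=6$ and (b) follows. Otherwise $n\ge1$, and $S=1$ because there is no triple root.

**Step 4: the value of $n$ when $p=2$ and $n\ge1$.** Now let $a_i,b_i$ belong to a model $W(r_0,s_0,t_0)$ satisfying $(\mathrm T_n)$. Use the notation of Lemma 5, and put $\delta=r-r_0$.

If $v(b_2)\le\rho$, then (3) and Lemma 5(i) give $v(c_4)=2v(b_2)$ and $v(\Delta)=2v(b_2)+4\rho$. This makes $v(j)\le0$. Hence $v(b_2)>\rho$, and (3) gives $v(\Delta)>6\rho$.

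Lemma 3 now gives $M\ge4\rho$. By (1), it follows that
$$v(\delta)\ge\rho>1,\qquad\text{and}\qquad M=4\rho\ \text{ if }\ v(\delta)>\rho.$$

Next,
$$f(r_0+x)-(y+s_0x+t_0)^2=x^3+C(x,y),\tag{5}$$
so $T=\max_y v(\delta^3+C(\delta,y))$. Note that $2\rho+1<3\rho<n+3$. Taking $y=0$ gives $T\ge2\rho+1$. If $v(\delta)=\rho$, then $\lambda\le2\rho+1$ for every $y$, and Lemma 5(ii) gives $T=2\rho+1$.

So $M+2\ge n+6$ and $2T\ge n+6$, with equality in at least one. Also $\frac32M>M+2$, and $v(\Delta)\ge n+6$ by Ogg–Saito. Since $S=1$, we conclude that $m'=n+6$. Lemma 4 gives the conductor.

**Step 5: proof of (c).** For $\epsilon\in K$ put
$$C_\epsilon=C+x^3-(x-\epsilon)^3=C+3\epsilon x^2-3\epsilon^2x+\epsilon^3 .$$
Put $\xi=r_0+\epsilon$, $X=x-\epsilon$ and $Y=y+s_0x+t_0$. By (5),
$$C_\epsilon=f(\xi)+f'(\xi)X+A(\xi)X^2-Y^2.$$
The quantities $b_2,b_8$ formed from the coefficients of $C_\epsilon$ are therefore $4A(\xi)$ and $\psi(\xi)$. Indeed, after completing the square in $y$, they depend only on the leading coefficient and discriminant of the remaining quadratic in $x$.

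The function maximised in (c) is $v(C_\delta)$. Since $v(\delta)\ge\rho$, the estimates of Lemma 5(ii) hold for the quadratic and linear parts of $C_\delta$. Its constant term has valuation at least $3\rho$. Thus $v(C_\delta(x,y))=\lambda$ whenever $\lambda<3\rho$, while $v(C_\delta(0,0))\ge3\rho$.

By compactness the maximum, possibly infinite, is attained. Every maximising point has $\lambda\ge3\rho$. Its $x$-coordinate is $\epsilon=r'-r_0$, so
$$v(\epsilon)\ge\frac{3\rho-1}2=1+\frac{3n}8 .$$
Hence $v(\epsilon)>1$, $v(\epsilon^2)>(n+4)/2$ and $v(\epsilon^3)>n+3$. The coefficients of $C_\epsilon$ therefore satisfy $(\mathrm T_n)$, with the same $Q$ modulo $\pi$ as $C$. Lemma 5(iii), applied to $C_\epsilon$, proves (c). ∎

### Proof of Proposition 2

Put $\gamma=1/(1728-j)$, so $v(\gamma)=\nu$. The curve
$$E_0:y^2+xy=x^3+36\gamma x+\gamma$$
has invariant $j$. Its invariants $c_4$ and $-c_6$ both equal the unit square $1-1728\gamma$. Its discriminant is $-\gamma(1-1728\gamma)^2$. So $E_0$ has type $\mathrm I_\nu$, split if $\nu>0$, and $E$ is its twist by $-c_6(E)$. This settles $\beta=0$.

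Suppose $\beta>0$. Choose an Eisenstein polynomial $Y^2+a_1Y-a_2$ defining the twisting field, with $a_1=0$ if $p$ is odd. Its discriminant $\eta$ has valuation $\beta$, and
$$E\cong\{y^2+a_1xy=x^3+a_2x^2+36\eta^2\gamma x+\eta^3\gamma\}.$$

For odd $p$, we have $\beta=1$, and this equation satisfies $(\mathrm T_\nu)$. Then $c=4$ exactly when $\eta\gamma$ is a square (for odd $\nu$) or $-\gamma$ is a square (for even $\nu$). Both conditions say $(\eta,-\gamma)=1$, as required.

For $p=2$, (4) shows that the equation is minimal of type $\mathrm I_n^*$ with $n\ge1$. Inertia acts on the 3-adic Tate module by a ramified quadratic character of conductor exponent $\beta$, tensored with a unipotent representation. So $\mathfrak f=2\beta$. Since $v(\Delta)=6\beta+\nu$, Ogg–Saito gives $n=4\beta-4+\nu$.

Pass to a model satisfying $(\mathrm T_n)$. This translates $x$ by a multiple of $\pi^2$, so it changes $b_2$ by a multiple of $4\pi^2$. Thus still $v(b_2)=\beta$, and $2\le\beta\le\rho$. By Lemma 5(i),
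$$-c_6/b_2^3=1-36b_4/b_2^2+216b_6/b_2^3\equiv1\pmod{4\pi},$$
so $-c_6\sim b_2$.

By (2), $2v(b_4)\ge\beta+4\rho-1$. After division by $b_2^2b_8$, the last three terms of $\Delta$ in (3) therefore have valuations at least
$$2\rho-\tfrac\beta2+\tfrac32,\qquad 4\rho-2\beta-2,\qquad 2\rho-\tfrac\beta2-\tfrac32 .$$
Each exceeds $\beta-1$. So $\Delta/(-b_2^2b_8)\equiv1\pmod{\pi^\beta}$, and this unit is a norm from $K(\sqrt{b_2})$. Hence $(b_2,-b_8)=(-c_6,\Delta)$, and Lemma 5(iii) finishes the proof. ∎

## 5. Curves with a point of order 2 or 3

**Order 2.** A curve with a marked point of order 2 has an equation
$$y^2=x^3+ax^2+bx,$$
unique up to $(a,b)\mapsto(u^2a,u^4b)$. Here
$$\Delta=16b^2(a^2-4b),\qquad c_4=16(a^2-3b),\qquad -c_6=32a(2a^2-9b),$$
$$A=3x+a,\qquad \psi=3x^4+4ax^3+6bx^2-b^2.$$
These can be inserted directly in §2. For odd $p$ and $v(j)\ge0$, the point $r=0$ is a centre and $m=v(\Delta)$.

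**Order 3.** A curve with a marked point of order 3 has an equation
$$y^2+axy+by=x^3,$$
unique up to $(a,b)\mapsto(ua,u^3b)$. Scale so that $a,b$ are integral and either $v(a)=0$ or $v(b)\le2$. Put $D=a^3-27b$ and $d=v(D)$.

**Theorem 6.** Over every $K$, this curve has the following local data.

1. If $v(a)=0<v(b)$, the type is split $\mathrm I_{3v(b)}$.
2. If $v(a)>0$ and $v(b)=1$ or $2$, the type is $\mathrm{IV}$ or $\mathrm{IV}^*$ respectively, with $c=3$ and $\mathfrak f=2+d-v(b)$.
3. If $v(b)=0$, and $p\ne3$ or $d=0$, the type is $\mathrm I_d$. For $d>0$ it is split exactly when $\#k\equiv1\pmod3$.
4. Let $v(b)=0$, $p=3$ and $d>6e$. For even $e$ the type is $\mathrm I_{d-6e}$, split exactly when $-3$ is a square. For odd $e$ it is $\mathrm I^*_{d-6e}$, with $\mathfrak f=2$ and $c=3+(-3,bD)$.
5. Let $v(b)=0$, $p=3$ and $0<d\le6e$. Put $h(z)=2z^3+az^2-b$. There is $z\in K$ such that $i=v(h(z))$ is positive and either $3\nmid i$ or $2i\ge d$. For any such $z$, Theorem 1 applies with $v(\Delta)=d$ and $m=m'=\min(d,2i)$. For $\mathrm{IV}$ and $\mathrm{IV}^*$, $c=3$ exactly when $b\,h(z)$ is a square. For $\mathrm I_0^*$, $c-1$ is the number of roots of $h$ in $K$.

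*Proof.* We have $f=x^3+(ax+b)^2/4$ and
$$\Delta=b^3D,\qquad c_4=a(D+3b),\qquad -c_6=(D+9b)^2-108b^2 .$$
Cases 1 and 2 are immediate from Tate's algorithm. In case 2 the relevant quadratic is $Y(Y+b\pi^{-v(b)})$.

In case 3 with $d>0$, $c_4$ is a unit and $-c_6/(D+9b)^2\equiv-1/3\pmod{4\pi}$. So $-c_6\sim-3$, which is a square exactly when $\#k\equiv1\pmod 3$.

Now let $p=3$, $v(b)=0$ and $d>0$, so that $v(a)>0$. If $v(a)\ne e$, then $d=3\min(v(a),e)$ and $v(j)\ge0$. If $v(a)=e$, then $v(j)=6e-d$. So $v(j)<0$ exactly when $d>6e$. In that case $-c_6=D^2+18bD-27b^2\sim-3$, and Proposition 2 gives case 4.

In case 5, any centre $r$ has $v(f(r))>0$, so $(-r)^3\equiv b^2\pmod\pi$. Thus $r=-z^2$ for some $z\in K$ with $z^3\equiv-b$. This congruence is equivalent to $v(h(z))>0$. For every such $z$,
$$f(-z^2)=h(z)\big(h(z)/4-z^3\big),$$
and the second factor is congruent to $b$. So the stated condition on $i$ says exactly that $-z^2$ is a centre. Finally, $z\mapsto-z^2$ is a bijection from the roots of $h$ to those of $f$, with inverse $x\mapsto-(ax+b)/(2x)$. ∎

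For example, if $p=3$ and $e\ge2$, then $a=3$, $b=1-\pi^5$, $z=-1$ give type $\mathrm{II}^*$. So the corollary of [BR] that type $\mathrm{II}^*$ at an odd prime excludes torsion fails over every ramified extension of $\mathbb Q_3$.

## 6. Tamagawa number one over number fields

Let $F$ be a number field, and let $c(E)=\prod_v c_v$, taken over the finite places. For $N=3,4$, the group
$$\{b\in F^\times:(b)=\mathfrak b^N\text{ for a fractional ideal }\mathfrak b\}/F^{\times N}$$
is finite, by the unit theorem and finiteness of the class group. Fix a set $B_N$ of representatives containing 1.

**Theorem 7.** Let $\ell\in\{2,3\}$.

(a) Every $E/F$ with a point of order $\ell$ and $\ell\nmid c(E)$ belongs to one of the following finitely many families.

| $\ell$ | equation | parameters | $n_v$ | $\omega$ |
|---|---|---|---|---|
| 2 | $y^2=x^3+ax^2+bx$ | $b\in B_4,\ a\in\frac14\mathfrak b^2$ | $v(a^2/b-4)$ | $-2a$ |
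| 3 | $y^2+axy+by=x^3$ | $b\in B_3,\ a\in\mathfrak b$ | $v(a^3/b-27)$ | $-3$ |

(b) A nonsingular member has $c(E)=1$ if and only if both of the following hold.

- At each $v\nmid\ell$, either $n_v\le1$, or $n_v$ is odd and $\omega$ is a nonsquare in $F_v$.
- At each $v\mid\ell$, the formulas of §2 (for $\ell=2$) or Theorem 6 (for $\ell=3$) give $c_v=1$.

(c) Take $\ell=2$ and any $b\in B_4$, or $\ell=3$ and $b=1$. Order the parameters $a$ by $\max_\sigma|\sigma a|$, over the embeddings $\sigma:F\to\mathbb C$. Those with $c(E)=1$ have density $\prod_v\delta_v>0$, where $\delta_v$ is the local probability that $c_v=1$.

In particular, over every number field and for each $\ell$, infinitely many $j$-invariants occur with $c(E)=1$.

*Proof.* (a) For $\ell=3$, cases 1 and 2 of Theorem 6 are excluded at every place. So $3\mid v(b)$ and $3v(a)\ge v(b)$ for all $v$. Scale $b$ into $B_3$.

For $\ell=2$, the number $c_v$ is odd. So the point $(x_0,y_0)$ of order 2 has nonsingular reduction on a minimal equation at $v$. It satisfies $2y_0+a_1x_0+a_3=0$. Moving it to the origin and completing the square gives, up to scaling,
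$$a=3x_0+a_2+a_1^2/4,\qquad b=3x_0^2+2a_2x_0+a_4-a_1y_0.$$
If $x_0$ is integral, then $4a$ is integral, and nonsingularity says that $b$ is a unit.

Otherwise $v(x_0)=-2i$ and $v(y_0)=-3i$ with $i>0$. The linear relation then forces $v\mid2$. Hence $v(b)=-4i$ and $v(4a)\ge-2i$.

In both cases $4\mid v(b)$ and $2v(4a)\ge v(b)$. These conditions are invariant under scaling, so we can scale $b$ into $B_4$.

(b) At $v\nmid\ell$, scale locally so that $b$ is a unit. Then $a$ is integral. For $\ell=3$, apply Theorem 6(3). For $\ell=2$, we have $v(\Delta)=n_v$. If $n_v>0$, the reduction is the nodal curve $y^2=x(x+a/2)^2$, which is split exactly when $-2a$ is a square.

(c) Let $\Lambda$ be the ideal of parameters. Let $G(a)=a^2-4b$ or $a^3-27$, respectively. Then $G$ is separable, and its irreducible factors have degree at most 2. Write $q_v$ for the size of the residue field at $v$.

By Tate's algorithm, $c_v$ is locally constant on $\Lambda_v$ away from the zeros of $G$. So $U_v=\{a:G(a)\ne0,\ c_v=1\}$ is open, with boundary of measure zero.

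The set $U_v$ is nonempty. After scaling $b$ to a unit, we get good reduction from $a=0$ if $v\nmid\ell$. If $v\mid\ell$, we get it from $a=1/4$ for $\ell=2$, and from $a=1$ for $\ell=3$.

For almost all $v$, the complement of $U_v$ lies in the set $v(G(a))\ge2$. This set consists of at most three classes modulo $\mathfrak p_v^2$. So $\delta_v\ge1-3q_v^{-2}$ for these $v$, and $\prod\delta_v>0$.

Count the $a$ with all $|\sigma a|\le R$, and put $V=R^{[F:\mathbb Q]}$. By the Chinese remainder theorem, the conditions at places with $q_v\le Z$ define a set of density $\prod_{q_v\le Z}\delta_v$.

Suppose that $G(a)\ne0$ and $a\notin U_v$ for some $q_v>Z$, with $Z$ large. Then $\mathfrak p_v^2$ divides the value of a single irreducible factor of $G$. That value has bounded denominator and norm $O(V^2)$, so $q_v=O(V)$.

Distinct elements of a class modulo $\mathfrak p_v^2\Lambda$ are at distance $\gg q_v^{2/[F:\mathbb Q]}$, by considering the norm of their difference. So each class contains $O(V/q_v^2+1)$ of the counted points. The total loss is
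$$\ll\sum_{Z<q_v\ll V}\Big(\frac V{q_v^2}+1\Big)\ll\frac VZ+\frac V{\log V}.$$
Let $R\to\infty$ and then $Z\to\infty$. ∎

The same proof allows extra congruence conditions at finitely many places.

## 7. The count over $\mathbb Q$

Here $B_3=\{1\}$ and $B_4=\{\pm1\}$. Let $H(E)=\max(|c_4|^3,c_6^2)$, computed on a global minimal model. Let $\mathcal N_\ell(X)$ count the isomorphism classes of $E/\mathbb Q$ with a point of order $\ell$, $c(E)=1$ and $H(E)\le X$.

**Theorem 8.** Over $\mathbb Q$, the condition at $\ell$ in Theorem 7(b) is as follows.

- For $\ell=3$: $a\not\equiv3\pmod9$, or $a\equiv21\pmod{27}$, or $a\equiv30\pmod{81}$.
- For $\ell=2$, $b=1$: either $a\in\frac14+\mathbb Z$, or $a$ is an integer with $a\equiv0,1\pmod4$, $a\equiv10\pmod{16}$, or $v_2(a+2)\in\{5,6,7\}$.
- For $\ell=2$, $b=-1$: either $a\in\frac14+\mathbb Z$, or $a$ is an integer with $a\equiv2,3\pmod4$ or $a\equiv5\pmod8$.

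Put $x_p=1/p^2$ and $y_p=1/(p(p+1))$. Then
$$\lim_{X\to\infty}\frac{\mathcal N_3(X)}{X^{1/12}}=\frac{152}{81}\prod_{p\equiv1\,(3)}(1-3x_p)\prod_{p\equiv2\,(3)}(1-y_p),$$
$$\lim_{X\to\infty}\frac{\mathcal N_2(X)}{X^{1/6}}=\frac{13}{16}(P_++P_-),$$
where
$$P_+=\prod_{p\equiv1\,(4)}(1-2x_p)\prod_{p\equiv3\,(4)}(1-x_p-y_p),\qquad P_-=\prod_{p\equiv1\,(8)}(1-2x_p)\prod_{p\equiv5\,(8)}(1-2y_p).$$

*Proof.* **The prime 3, for $\ell=3$.** If $3\nmid a$, the reduction is good. Otherwise take $z=-1$ in Theorem 6, so that $h(z)=a-3$ and $i=v(a-3)$. We have $d=3$ if $i=1$, and $d=i+3$ if $i\ge2$.

- If $i=1$, the type is $\mathrm{II}$.
- If $i=2$, the type is $\mathrm{IV}$. Then $c_3=1$ exactly when $a-3$ is a nonsquare, that is, $a\equiv21\pmod{27}$.
- If $i=3$, the type is $\mathrm I_0^*$. All roots of $h$ in $\mathbb Q_3$ are $\equiv-1\pmod3$, and
$$h(-1+3X)/27\equiv X^2(2X-1)+(a-3)/27\pmod 3.$$
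This has no root if $a\equiv30\pmod{81}$, and has a simple root otherwise.
- If $i\ge4$, the type is $\mathrm I^*_{i-3}$ and $c_3$ is even.

So $\delta_3=\frac89+\frac1{27}+\frac1{81}=\frac{76}{81}$.

**The prime 2, for $\ell=2$.** Put $\tau=4a\in\mathbb Z$. Then
$$c_4=\tau^2-48b,\qquad -c_6=\tau(\tau^2-72b),\qquad \Delta=\tau^2-64b.$$

If $\tau$ is odd, then $v(j)=0$ and $-c_6\sim\tau$. Proposition 2 gives good reduction for $\tau\equiv1\pmod4$, and even $c_2$ otherwise.

If $v(\tau)=1$, the equation $y^2=x^3+\tau x^2+16bx$ satisfies $(\mathrm T_4)$, so $c_2$ is even.

Now let $a\in\mathbb Z$. Then $v(j)\le0$ only when $b=1$ and $v(a\pm2)\ge6$. If $v(a-2)\ge6$, then $-c_6\sim-1$ and $c_2$ is even. If $v(a+2)\ge6$, then $-c_6\sim1$ and the type is $\mathrm I_{v(a+2)-6}$, split when multiplicative. In that case $c_2=1$ exactly for $v(a+2)=6,7$.

Theorem 1 gives all remaining cases. Throughout, $S\ge1$ and $v(\Delta)=4+v(a^2-4b)$.

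| $b$ | $a$ | $r$ | $M$ | defects | type | $c_2$ |
|---|---|---|---|---|---|---|
| 1 | $0,1\bmod4$ | 1 | 3, 2 | $T=1$ | II | 1 |
| 1 | $3\bmod4$ | 1 | 2 | $T\ge2$ | III | 2 |
| 1 | $v(a+2)=3$ | 1 | 5 | $S=\infty,\ T=3$ | $\mathrm I_0^*$ | 2 |
| 1 | $v(a+2)=4$ | 1 | 6 | $S=\infty,\ T\ge5$ | $\mathrm{III}^*$ | 2 |
| 1 | $v(a+2)=5$ | 1 | 7 | $S=\infty,\ T=5$ | $\mathrm{II}^*$ | 1 |
| 1 | $v(a-2)=3$ | $-1$ | 5 | $S=1,\ T=3$ | $\mathrm I_0^*$ | 1 |
| 1 | $v(a-2)=4,5$ | $-1$ | 6, 7 | $S=1,\ T\ge5$ | $\mathrm I_2^*,\mathrm I_3^*$ | even |
| $-1$ | $2,3\bmod4$ | 1 | 2, 3 | $T=1$ | II | 1 |
| $-1$ | $0\bmod4$ | 1 | 2 | $T\ge2$ | III | 2 |
| $-1$ | $1,5\bmod8$ | 1 | $\ge4$ | $T\ge2$ | IV | 3, 1 |

In the two $\mathrm I_0^*$ rows, the cubics are $X^3+1$ and $X^3+X^2+1$. This proves the stated conditions.

**Primes $p\ne\ell$.** Each root of $G$ in $\mathbb Z_p$ is simple modulo $p$. Near a root with split reduction we must exclude $n_p\ge2$, which has measure $x_p$. Near a root with nonsplit reduction we must exclude even $n_p\ge2$, which has measure
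$$\sum_{i\ge1}p^{-2i}(1-p^{-1})=y_p.$$

For $a^3-27$, there are three split roots if $p\equiv1\pmod3$, and one nonsplit root otherwise. For $a^2-4$, the root $-2$ is split, and the root $2$ is split exactly when $p\equiv1\pmod4$. For $a^2+4$, roots exist exactly when $p\equiv1\pmod4$. Both are split if $p\equiv1\pmod8$, and both are nonsplit otherwise. This gives the Euler factors.

**Counting.** Distinct parameters give distinct pairs consisting of a curve and a subgroup of order $\ell$. No curve over $\mathbb Q$ has full rational 3-torsion. Full rational 2-torsion requires $\tau^2-64b$ to be a square, which happens finitely often. So it suffices to count parameters.

For $\ell=3$, the equations with $c(E)=1$ are minimal, and $H=(1+o(1))a^{12}$. Theorem 7(c), with both signs of $a$, gives the first limit.

For $\ell=2$ and $c(E)=1$, the displayed $c_4,c_6$ are those of a minimal model, except when $b=1$ and $v_2(a+2)\in\{6,7\}$. So $H=(1+o(1))\tau^6$ in general, and $H=(1+o(1))(\tau/4)^6$ in the exceptional classes. Those classes therefore count with weight 4. The weighted 2-adic measures in $\tau$ are
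$$b=1:\quad \tfrac14+\tfrac14\left(\tfrac12+\tfrac1{16}+\tfrac1{64}+4\cdot\tfrac3{256}\right)=\tfrac{13}{32},$$
$$b=-1:\quad\tfrac14+\tfrac14\left(\tfrac12+\tfrac18\right)=\tfrac{13}{32}.$$
Theorem 7(c), with both signs of $\tau$, gives the second limit. ∎

By [L2], only finitely many $E/\mathbb Q$ with a point of order at least 4 have $c(E)=1$. So the second limit also holds for the count of all curves over $\mathbb Q$ with nontrivial torsion and $c(E)=1$.

**Remark.** Theorem 8 also corrects the lists as printed in the version of [BR] that I used. They omit $y^2+11xy+y=x^3$, which has $\Delta=2^3\cdot163$ and is nonsplit at 2. They also omit $y^2+xy=x^3+2x^2+x$, which has $\Delta=17$. Both curves have $c(E)=1$.
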